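\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[margin=2.41cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{constr}[theo]{Construction}
\numberwithin{equation}{section}

\def\bbA{\mathbb{A}}
\def\bbF{\mathbb{F}}
\def\bbK{\mathbb{K}}
\def\bbR{\mathbb{R}}
\def\AAA{\mathfrak{A}}
\def\FFF{\mathfrak{F}}
\def\Loc{\mathbf{Loc}}
\def\Alg{\mathbf{Alg}}
\def\Vect{\mathbf{Vec}}
\def\Fun{\mathbf{Fun}}
\def\Fin{\mathbf{Fin}_\ast}
\def\AQFT{\mathbf{AQFT}}
\def\FQFT{\mathbf{FQFT}}
\def\RC{\mathbf{RC}}
\def\QQ{\mathbf{Q}}
\def\CC{\mathbf{C}}
\def\TT{\mathbf{T}}
\def\Sig{\mathbf{\Sigma}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cB{\mathcal{B}}
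\def\cM{\mathcal{M}}
\def\id{\mathrm{id}}
\def\cl{\mathrm{cl}}
\def\add{\mathrm{add}}
\def\bd{\mathrm{b}}
\DeclareMathOperator*{\colim}{colim}
\newcommand\und[1]{\underline{#1}}
\def\sk{\vspace{2mm}}

\title{An equivalence theorem for algebraic and functorial QFT\\ without the time-slice axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bunk, MacManus and Schenkel have shown that algebraic and globally hyperbolic Lorentzian functorial quantum field theories (AQFTs and FQFTs) are equivalent, provided that they are additive, satisfy the time-slice axiom and take values in an ordinary category. This paper removes the time-slice hypothesis on the FQFTs and admits $\infty$-categorical targets. In every spacetime dimension, additive FQFTs are equivalent to those additive AQFTs which satisfy one half of the time-slice axiom: the future of a Cauchy surface carries all observables, while its past need not. This condition is sharp. There exist additive FQFTs with non-invertible time evolution, and the categories of all (additive) AQFTs and of all (additive) FQFTs are not equivalent, even abstractly. The proof identifies the Lorentzian bordism operad with an $\infty$-localization of an operad of spacetime embeddings.
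\end{abstract}

\paragraph*{Keywords:} algebraic quantum field theory, functorial quantum field theory, time-slice axiom, Lorentzian geometry, localization of operads
\vspace{-2mm}

\paragraph*{MSC 2020:} 81Txx, 18M60, 18N70, 53C50

\tableofcontents

\section{\label{sec:intro}Introduction and summary}
Algebraic quantum field theory (AQFT) \cite{HK,BFV} describes a relativistic quantum system by the algebras of observables of spacetime regions and the maps induced by spacetime embeddings. Functorial quantum field theory (FQFT) \cite{Atiyah,Segal,ST} attaches data to hypersurfaces and propagates them along bordisms. Time evolution has a different status in the two approaches. For an FQFT it is part of the structure and need not be invertible. For an AQFT it is derived from the time-slice axiom, and is then always invertible. A complete comparison should therefore say which AQFT, if any, describes an FQFT with irreversible time evolution.
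\sk

Early links between the two approaches are due to Schreiber \cite{Schreiber} and Johnson-Freyd \cite{JF}. In the globally hyperbolic setting, Bunk, MacManus and Schenkel associated an FQFT to every AQFT satisfying the time-slice axiom \cite{BMS1}. They then introduced an operad of bordisms from partial to full Cauchy surfaces and proved in \cite[Theorem 5.7]{BMS} an equivalence
\begin{equation}\label{eqn:BMS}
\AQFT_m^{W,\add}\,\simeq\,\FQFT_m^{W,\add}
\end{equation}
for theories with values in the algebras of an ordinary symmetric monoidal category. Here $W$ stands for the time-slice axiom and $\add$ for additivity. Their proof uses both hypotheses, and they state the expectation that neither can be removed. The same hypotheses appear in the comparison of AQFTs with prefactorization algebras in \cite{BPS}. Extending \eqref{eqn:BMS} to $\infty$-categorical targets, as required for gauge theories, is suggested as a further problem in the introduction of \cite{BCGS}.
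\sk

The aim of this paper is to describe all additive FQFTs in algebraic terms, and to do so for $\infty$-categorical targets. The starting point is a change in the comparison functor. In \cite{BMS1,BMS}, an AQFT $\AAA$ gives the FQFT whose value on a Cauchy surface $\Sigma\subset M$ is $\AAA(M)$. We use instead the observables in the chronological past of the surface,
\begin{equation}\label{eqn:idea}
\bbF_\AAA(M,\Sigma)\,\coloneqq\,\AAA\big(I^-_M(\Sigma)\big)\quad.
\end{equation}
Moving $\Sigma$ to the future enlarges this region, so the time evolution is defined without inverting any map. The value \eqref{eqn:idea} must still be independent of the size of the collar $M$ around $\Sigma$. For this it suffices that $\AAA$ inverts the class $W_+$ of those Cauchy morphisms whose image is closed towards the future. We call this the \textit{future time-slice axiom}. (Time evolution by endomorphisms of the algebra of a light cone has been studied on Minkowski spacetime, see e.g.\ \cite{BF}.)
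\sk

The paper is organized as follows. Section \ref{sec:prelim} collects the definitions and the facts from \cite{BMS} that we use. In Section \ref{sec:marked} we introduce an operad whose objects are spacetimes with a marked Cauchy surface and whose operations are embeddings. Theorem \ref{theo:localization} shows that the bordism operad of \cite{BMS} is its $\infty$-localization at the inclusions of collars. This describes arbitrary FQFTs in terms of embeddings alone. The proof verifies a criterion of Hinich \cite{Hinich}. Other Lorentzian localization problems are treated in \cite{BCGS,ACP}.
\sk

Section \ref{sec:equivalence} contains the main result, Theorem \ref{theo:equivalence}. Let $m\geq 1$ and let $\CC$ be any symmetric monoidal $\infty$-category with filtered colimits that are preserved by the tensor product. Then \eqref{eqn:idea} defines an equivalence
\begin{equation}\label{eqn:main}
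\AQFT_m^{W_+,\add}(\CC)\,\simeq\,\FQFT_m^{\add}(\CC)\quad,
\end{equation}
with no time-slice condition on the right-hand side. It restricts to an equivalence between the theories satisfying the time-slice axiom, which is the $\infty$-categorical version of \eqref{eqn:BMS}.
\sk

One might hope for an equivalence $\AQFT_m\simeq\FQFT_m$ without any hypotheses, or at least for $\AQFT_m^{\add}\simeq\FQFT_m^{\add}$. In Section \ref{sec:optimal} we disprove both statements in every dimension, whichever comparison functor is used (Theorem \ref{theo:nogo}). We also construct an additive AQFT which inverts exactly the morphisms in $W_+$. Hence \eqref{eqn:main} covers strictly more theories than \eqref{eqn:BMS}, and the class $W_+$ cannot be enlarged. A further example shows that additivity cannot simply be deleted from Theorem \ref{theo:equivalence}. In Section \ref{sec:continuous} we show that it can be weakened to continuity in time, if the AQFTs are defined on a smaller class of embeddings. Appendix \ref{app:ind} contains a categorical lemma and Appendix \ref{app:Lorentz} the geometric arguments.

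\section{\label{sec:prelim}Preliminaries on algebraic and functorial QFTs}
Fix $m\geq 1$. A \textit{spacetime} is a non-empty, possibly disconnected, oriented and time-oriented globally hyperbolic Lorentzian $m$-manifold. A \textit{region} is a non-empty causally convex open subset. A \textit{Cauchy surface} is a subset which every inextensible timelike curve meets exactly once, and a \textit{collar} of a Cauchy surface is a region containing it. The category $\Loc_m$ consists of spacetimes and of the isometric embeddings onto regions which preserve both orientations. A morphism, or a region, is \textit{Cauchy} if its image contains a Cauchy surface of the target. Essentially small categories are treated as small.
\sk

We use the following standard facts, see \cite[Chapter 14]{ONeill}, \cite[Appendix A.5]{BGP}, \cite{Geroch} and, for the last one, \cite[Lemma B.3]{BMS}.
\begin{itemize}
\item[(L1)] A region is a spacetime whose relations $\ll$ and $\leq$ are the restrictions of the ambient ones. A Cauchy surface is also a Cauchy surface of each of its collars. Cauchy morphisms send Cauchy surfaces to Cauchy surfaces.
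\item[(L2)] The relation $\leq$ is closed. For a Cauchy surface $\Sigma\subset M$, one has $M=I^-_M(\Sigma)\sqcup\Sigma\sqcup I^+_M(\Sigma)$ and $J^\pm_M(\Sigma)=I^\pm_M(\Sigma)\cup\Sigma$. Every inextensible causal curve meets $\Sigma$. For compact $K$, the sets $J^\pm_M(K)\cap J^\mp_M(\Sigma)$ are compact. In particular, a future-directed causal curve in $J^-_M(\Sigma)$ has a future endpoint in $M$.
\item[(L3)] Every compact subset of $M$ lies in a relatively compact region. It also lies in $I^-_M(\Sigma)$ for some acausal Cauchy surface $\Sigma$.
\item[(L4)] Given finitely many Cauchy surfaces $\Sigma_i\subset M$, both $\bigcap_i I^+_M(\Sigma_i)$ and $\bigcap_i I^-_M(\Sigma_i)$ contain a Cauchy surface of $M$.
\end{itemize}
We write $\RC_M$ for the poset of relatively compact regions of $M$. We write $\Sig_M$ for the poset of Cauchy surfaces of $M$, ordered by $\Sigma\subset J^-_M(\Sigma')$. Both are directed.

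\begin{defi}
A $\Loc_m$-morphism $f:M\to N$ is called \textit{future Cauchy} if it is Cauchy and $J^+_N(f(M))=f(M)$. The classes of Cauchy and future Cauchy morphisms are denoted by $W$ and $W_+$.
\end{defi}

\begin{rem}
The inclusion $I^+_M(\Sigma)\subseteq M$ lies in $W_+$, while $I^-_M(\Sigma)\subseteq M$ lies in $W\setminus W_+$. The inclusion of any Cauchy region factors as $U\subseteq I^-_N(U)\subseteq N$, where the first map lies in $W_+$ and the second in the time-reversed class. In this sense $W_+$ is one half of $W$.
\end{rem}

Throughout, $\CC$ is a symmetric monoidal $\infty$-category which has small filtered colimits and whose tensor product preserves them in each variable. We call such $\CC$ \textit{admissible}. The targets in \cite{BMS} are the ordinary categories $\Alg_{\mathsf{uAs}}(\TT)$ of unital associative algebras in a cocomplete closed symmetric monoidal category $\TT$, and these are admissible. So is the $\infty$-category of $\mathbb{E}_1$-algebras in cochain complexes over a field. For a colored symmetric operad $\cO$, we denote by $\Alg_\cO(\CC)$ the $\infty$-category of $\cO$-algebras \cite{HA}. For ordinary $\CC$ this is the category of multifunctors $\cO\to\CC$. An algebra \textit{inverts} a morphism if it sends it to an equivalence.
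\sk

Let $\cP$ be the prefactorization operad of \cite[Definition 2.2]{BMS}. Its objects are spacetimes and its operations $\und f:\und M\to N$ are tuples of $\Loc_m$-morphisms $f_i:M_i\to N$ with pairwise causally disjoint images.

\begin{defi}
We set $\AQFT_m(\CC)\coloneqq\Alg_\cP(\CC)$. An AQFT $\AAA$ satisfies the \textit{time-slice axiom} if it inverts $W$ and the \textit{future time-slice axiom} if it inverts $W_+$. It is \textit{additive} if $\colim_{U\in\RC_M}\AAA(U)\to\AAA(M)$ is an equivalence for all $M$. The superscripts $W$, $W_+$ and $\add$ indicate the corresponding full subcategories.
\end{defi}

We turn to bordisms. A \textit{marked spacetime} is a pair $(M,\Sigma)$ with $\Sigma\in\Sig_M$. A \textit{marked morphism} $f:(M,\Sigma)\to(N,\Sigma')$ is a $\Loc_m$-morphism satisfying at least one of the conditions
\begin{itemize}
\item[(C)] $f$ is Cauchy and $f(\Sigma)\subset J^-_N(\Sigma')$,
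\item[(S)] $\cl_N\big(f(\Sigma)\big)\subset I^-_N(\Sigma')$.
\end{itemize}
Marked morphisms are closed under composition by Proposition \ref{prop:composition}. We call $f$ a \textit{collar morphism} if $f(\Sigma)=\Sigma'$. A \textit{germ} $(M,\Sigma)\to(N,\Sigma')$ is a class of collar morphisms $(Z,\Sigma)\to(N,\Sigma')$ defined on collars $Z\subseteq M$, where two of them are identified if they agree on a smaller collar. Germs form a groupoid.
\sk

Let $\cB$ be the bordism operad denoted by $\tau(\mathscr{L}\!\mathscr{B}\mathsf{op}_m)$ in \cite{BMS}. Its objects are marked spacetimes. An operation
\begin{equation}
[N,\und{\iota_0},\iota_1]\,:\,(\und{M_0},\und{\Sigma_0})\longrightarrow(M_1,\Sigma_1)
\end{equation}
is represented by a spacetime $N$, a Cauchy morphism $\iota_1:V_1\to N$ on a collar of $\Sigma_1$, and an operation $\und{\iota_0}:\und{V_0}\to N$ of $\cP$ on collars of the $\Sigma_{0_i}$, such that each $\iota_{0_i}:(V_{0_i},\Sigma_{0_i})\to(N,\iota_1(\Sigma_1))$ is marked. This agrees with the case distinction in \cite[Section 3]{BMS}, because (S) implies (C) for Cauchy morphisms and no $\iota_{0_i}$ is Cauchy in arity at least two. We need the following properties of $\cB$.
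\begin{itemize}
\item[(B1)] One has $[N,\und{\iota_0},\iota_1]=[N',\und{\iota_0'},\iota_1']$ if and only if there are a region $Z\subseteq N$ containing the images of all marked surfaces and a Cauchy morphism $h:Z\to N'$ with $h\,\iota_{0_i}=\iota'_{0_i}$ and $h\,\iota_1=\iota_1'$ on collars of these surfaces. In particular, each object receives exactly one nullary operation.

\item[(B2)] The identities are $[M,\id,\id]$. To compose $[N,\und{\iota_0},\iota_1]$ with earlier bordisms $[N_i,\und{\kappa_i},\lambda_i]$, let $V_i$ be the intersection of the domains of $\iota_{0_i}$ and $\lambda_i$. The regions $N_i^-\coloneqq J^-_{N_i}(\lambda_i(V_i))$ are glued along the $V_i$ to a region $N^+\subseteq N$ which contains $\iota_1(\Sigma_1)$ and all $\iota_{0_i}(V_i)$. The result is a spacetime into which $N^+$ and the $N_i^-$ embed by $\Loc_m$-morphisms. It represents the composite, together with the restrictions of $\und{\kappa_i}$ and $\iota_1$ to the preimages of $N_i^-$ and $N^+$.

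\item[(B3)] The assignment $g\mapsto\langle g\rangle\coloneqq[N,g,\id_N]$, for germs $g:(M,\Sigma)\to(N,\Sigma')$, is a functor to $\cB$. For germs $\und g$ and $h$ one has
\begin{equation}\label{eqn:germaction}
\langle h\rangle\,[N,\und{\iota_0},\iota_1]\,\langle\und g\rangle\,=\,[N,\und{\iota_0}\,\und g,\iota_1\,h^{-1}]\quad.
\end{equation}
\end{itemize}
Items (B1) and (B2) come from the construction in \cite[Section 3 and Construction A.9]{BMS}. For (B3), see \cite[Proposition 3.3]{BMS} and the proof of \cite[Theorem A.7]{BMS}, which turns each $2$-cell into a commutative square in $\cB$. Equation \eqref{eqn:germaction} is the square of the $2$-cell $\id_N$.
\sk

As in the proof of \cite[Lemma 5.6]{BMS}, let $\QQ_M$ be the poset of marked spacetimes $(U,S)$ with $U\in\RC_M$, ordered by those inclusions which are marked morphisms. Applying (L3) twice gives:
\begin{equation}\label{eqn:absorb}
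\text{Every compact $K\subseteq M$ lies in $I^-_U(S)$ for some $(U,S)\in\QQ_M$.}
\end{equation}
Hence $\QQ_M$ is directed. For $(U,S)\in\QQ_{I^-_M(\Sigma)}$, the inclusion $(U,S)\to(M,\Sigma)$ satisfies (S).

\begin{defi}
We set $\FQFT_m(\CC)\coloneqq\Alg_\cB(\CC)$. An FQFT $\FFF$ satisfies the \textit{time-slice axiom} if it inverts all unary bordisms with $\iota_0$ Cauchy. It is \textit{additive} if
\begin{equation}\label{eqn:FQFTadd}
\colim_{(U,S)\in\QQ_{I^-_M(\Sigma)}}\FFF(U,S)\longrightarrow\FFF(M,\Sigma)
\end{equation}
is an equivalence for all $(M,\Sigma)$, where an inclusion $j$ into $N$ acts through $[N,j,\id_N]$. We again use the superscripts $W$ and $\add$.
\end{defi}
For $\CC=\Alg_{\mathsf{uAs}}(\TT)$ these are \cite[Definitions 4.1 and 4.5]{BMS}.

\begin{rem}
Working with the truncation $\cB$ of the bordism pseudo-operad discards no higher homotopies. A globular $2$-cell between bordisms is given by a map $h$ as in (B1), up to restriction. It represents the germ $\iota_1'\,\iota_1^{-1}$, so it is unique by Lemma \ref{lem:rigid}. The groupoid of bordisms and globular $2$-cells with fixed source and target is therefore equivalent to a set.
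\end{rem}

\section{\label{sec:marked}The operad of marked spacetimes}
In this section we present $\cB$ in terms of embeddings, so that no gluing is needed afterwards.

\begin{defi}
The operad $\cM$ has as objects the marked spacetimes and as operations the tuples of marked morphisms with pairwise causally disjoint images. Compositions and permutation actions are those of $\cP$. We define $\pi:\cM\to\cB$ to be the identity on objects and $\pi(\und f)\coloneqq[N,\und f,\id_N]$ on operations with target $(N,\Sigma')$.
\end{defi}

This is a multifunctor. Indeed, for bordisms in the image of $\pi$ the glued spacetime in (B2) is $N^+$, and (B1) applies to the inclusion $N^+\subseteq N$. For a collar morphism $c$, the bordism $\pi(c)=\langle c\rangle$ is invertible. By \eqref{eqn:germaction}, every bordism factors as
\begin{equation}\label{eqn:factorization}
[N,\und{\iota_0},\iota_1]\,=\,\langle\iota_1^{-1}\rangle\,\pi(\und{\iota_0})\,\pi(\und j)^{-1}\quad,
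\end{equation}
where $\und{\iota_0}:(\und{V_0},\und{\Sigma_0})\to(N,\iota_1(\Sigma_1))$ and $j_i:V_{0_i}\subseteq M_{0_i}$ are the collar inclusions.

\begin{lem}\label{lem:pi}
\begin{itemize}
\item[(a)] The multifunctor $\pi$ is injective on operations.
\item[(b)] Every isomorphism in $\cB$ is of the form $\langle g\rangle$ for a germ $g$. If $\pi(f)$ is an isomorphism, then $f$ is a collar morphism.
\item[(c)] Every operation in $\cB$ has a representative with $V_{0_i}\supseteq J^-_{M_{0_i}}(\Sigma_{0_i})$ for all $i$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Suppose that $\pi(\und f)=\pi(\und f')$. The map $h:Z\to N$ from (B1) is the identity near the outgoing surface, so it is the inclusion by Lemma \ref{lem:rigid}. Then $f_i$ and $f_i'$ agree near a Cauchy surface, and the same lemma gives $f_i=f_i'$.
\sk

(b) Call a unary bordism \textit{thick} if $\iota_0(\Sigma_0)$ meets $I^-_N(\iota_1(\Sigma_1))$. By (B1) this does not depend on the representative. If $b$ is thick, then so is every composite $b'\,b$. Indeed, a timelike curve between the two surfaces of $b$ survives the gluing in (B2), and its endpoint lies in the causal past of the outgoing surface of $b'$. Identities are not thick, so an isomorphism is not thick. For any of its representatives we then have $\iota_0(\Sigma_0)\subseteq\iota_1(\Sigma_1)$. This excludes (S), so (C) holds and both sets are Cauchy surfaces of $N$. They are therefore equal, i.e.\ $\iota_0$ is a collar morphism. The claims follow from \eqref{eqn:factorization}.
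\sk

(c) Precompose with the identities $[M_{0_i},\id,\id]$. By (B2), the resulting representative has the incoming collars $J^-_{M_{0_i}}(V_{0_i})$.
\end{proof}

We will use the following criterion \cite[Key Lemma 1.3.6]{Hinich}. Let $F:\mathbf{D}\to\mathbf{E}$ be a functor of ordinary categories. Suppose that, for all $n\geq0$ and all chains $\sigma:[n]\to\mathbf{E}$, the category of pairs $(x:[n]\to\mathbf{D},\,\alpha:Fx\cong\sigma)$ has weakly contractible nerve. Then $F$ is an $\infty$-localization at the morphisms which it inverts.

\begin{theo}\label{theo:localization}
For every symmetric monoidal $\infty$-category $\CC$, the functor
\begin{equation}
\pi^\ast\,:\,\FQFT_m(\CC)\longrightarrow\Alg_\cM(\CC)
\end{equation}
is fully faithful. Its essential image consists of the algebras which invert all collar morphisms.
\end{theo}
\begin{proof}
We apply the criterion to the functor $\pi^\otimes:\cM^\otimes\to\cB^\otimes$ between the categories of operators. Recall that an object of $\cO^\otimes$ is a finite tuple of objects of $\cO$. A morphism is a partially defined map of index sets, i.e.\ a morphism in the category $\Fin$ of finite pointed sets, together with one operation for each index of the target.
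\sk

A chain $\sigma:[n]\to\cB^\otimes$ is thus a finite forest with levels $0,\dots,n$. Each vertex $v$ carries an object $y_v$. Each vertex of positive level carries an operation $b_v:(y_w)_w\to y_v$, where $w$ runs over the possibly empty set of children of $v$. After relabeling, we may assume that $\alpha$ covers identities in $\Fin$. A pair $(x,\alpha)$ then consists of marked spacetimes $x_v=(M_v,\Sigma_v)$, operations $\und f_v:(x_w)_w\to x_v$ in $\cM$ and isomorphisms $\alpha_v:x_v\to y_v$ in $\cB$ such that
\begin{equation}\label{eqn:realization}
\alpha_v\,\pi(\und f_v)\,=\,b_v\,(\alpha_w)_w\quad.
\end{equation}
We call this a \textit{realization}. A morphism of realizations is a family of marked morphisms $c_v:x_v\to x'_v$ with $\alpha'_v\,\pi(c_v)=\alpha_v$. By Lemma \ref{lem:pi}~(a), such a family is unique if it exists, and it automatically commutes with the operations. So the realizations form a preorder, and it suffices to show that it is non-empty and downward directed.
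\sk

Write $u\preceq v$ if $u$ equals $v$ or is a descendant of $v$, and let $f_{vu}:x_u\to x_v$ be the composite marked morphism. A realization can be \textit{restricted} to any family of collars $U_v\subseteq M_v$ with $f_{vu}(U_u)\subseteq U_v$, since (C) and (S) are inherited by collars by (L1). The inclusions give a morphism from the restriction to the original realization.
\sk

\textit{Existence.} We use induction on $n$, starting from $x_v=y_v$ at level $0$. Suppose that the levels below $n$ are realized and let $v$ have level $n$. By Lemma \ref{lem:pi}~(c), the bordism $b_v\,(\alpha_w)_w$ has a representative $(N,\und{\iota_0},\iota_1)$ with incoming collars $V_w\supseteq J^-_{M_w}(\Sigma_w)$. For $u\preceq w$ we have $f_{wu}(\Sigma_u)\subset J^-_{M_w}(\Sigma_w)$, so $f_{wu}^{-1}(V_w)$ is a collar of $\Sigma_u$. Restrict the realization below $v$ to these collars. Let $x_v$ be $N$ marked by the outgoing surface, and set $\und f_v\coloneqq\und{\iota_0}$ and $\alpha_v\coloneqq\langle\iota_1^{-1}\rangle$. Then \eqref{eqn:realization} holds by \eqref{eqn:factorization}. Different vertices of level $n$ have disjoint sets of descendants and can be treated independently.
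\sk

\textit{Directedness.} Let $(x,\alpha)$ and $(x',\alpha')$ be realizations. By Lemma \ref{lem:pi}~(b) there are germs $g_v:x_v\to x_v'$ with $\langle g_v\rangle=(\alpha'_v)^{-1}\alpha_v$. Inserting nullary operations into all but one input of \eqref{eqn:realization} and composing, we obtain $\langle g_v\rangle\,\pi(f_{vu})=\pi(f'_{vu})\,\langle g_u\rangle$ for all $u\preceq v$. By \eqref{eqn:germaction} this reads
\begin{equation}
[M_v,f_{vu},g_v^{-1}]\,=\,[M'_v,f'_{vu}\,g_u,\id]\quad.
\end{equation}
The map $h$ which (B1) provides for this equality is a representative of $g_v$ whose domain contains $f_{vu}(\Sigma_u)$. Gluing finitely many representatives by Lemma \ref{lem:rigid}, we find one representative $h_v:Z_v\to M'_v$ of $g_v$ with $f_{vu}(\Sigma_u)\subset Z_v$ for all $u\preceq v$. Hence
\begin{equation}
U_u\,\coloneqq\,\bigcap_{v\succeq u}f_{vu}^{-1}(Z_v)
\end{equation}
is a collar of $\Sigma_u$, and $f_{vu}(U_u)\subseteq U_v$. The restriction of $(x,\alpha)$ to these collars maps to $(x,\alpha)$ by the inclusions and to $(x',\alpha')$ by the maps $h_u$.
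\sk

Thus $\pi^\otimes$ is an $\infty$-localization. By Lemma \ref{lem:pi}~(b), the morphisms which it inverts are those which cover a bijection and consist of collar morphisms. Now $\Alg_\cO(\CC)$ is the full subcategory of the fiber of $\Fun(\cO^\otimes,\CC^\otimes)\to\Fun(\cO^\otimes,\Fin)$ over the structure functor that is spanned by the functors preserving inert morphisms. Apply the universal property of $\pi^\otimes$ to the targets $\CC^\otimes$ and $\Fin$. It identifies the fiber for $\cB$ with the full subcategory of the fiber for $\cM$ on the functors which invert the above morphisms. Preservation of inert morphisms matches on both sides, because the inert morphisms of $\cB^\otimes$ are, up to isomorphism, the images of those of $\cM^\otimes$. Finally, an $\cM$-algebra inverts the above morphisms if and only if it inverts each collar morphism.
\end{proof}

From now on we identify FQFTs with the $\cM$-algebras which invert collar morphisms. The map \eqref{eqn:FQFTadd} makes sense for every $\cM$-algebra, so we may speak of additive $\cM$-algebras. By \eqref{eqn:factorization}, an FQFT satisfies the time-slice axiom if and only if it inverts all marked morphisms which are Cauchy.

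\section{\label{sec:equivalence}The equivalence theorem}
We construct a functor in each direction between $\cP$-algebras and $\cM$-algebras, and then compare the conditions on the two sides. The first construction implements \eqref{eqn:idea}.

\begin{constr}\label{constr:q}
A marked morphism $f:(M,\Sigma)\to(N,\Sigma')$ satisfies $f(\Sigma)\subset J^-_N(\Sigma')$, so it maps $I^-_M(\Sigma)$ into $I^-_N(\Sigma')$. Restriction of maps therefore defines a multifunctor
\begin{equation}
q\,:\,\cM\longrightarrow\cP~,\quad(M,\Sigma)\longmapsto I^-_M(\Sigma)\quad.
\end{equation}
We set $\bbF\coloneqq q^\ast:\AQFT_m(\CC)\to\Alg_\cM(\CC)$.
\end{constr}

\begin{lem}\label{lem:q}
The multifunctor $q$ sends Cauchy morphisms to $W$ and collar morphisms to $W_+$. Hence $\bbF$ restricts to functors $\AQFT_m^{W_+}(\CC)\to\FQFT_m(\CC)$ and $\AQFT_m^{W}(\CC)\to\FQFT^W_m(\CC)$.
\end{lem}
\begin{proof}
Let $f:(M,\Sigma)\to(N,\Sigma')$ be Cauchy. By (L4), $I^-_M(\Sigma)$ contains a Cauchy surface $S$ of $M$. By (L1), $f(S)$ is a Cauchy surface of $N$ and hence of $I^-_N(\Sigma')$. So $q(f)\in W$. If $f(\Sigma)=\Sigma'$, then the image of $q(f)$ is $f(M)\cap I^-_N(\Sigma')$. Let $p$ lie in this image and let $p\leq p'\in I^-_N(\Sigma')$. Then $p'$ lies causally between $p$ and a point of $\Sigma'\subset f(M)$, so $p'\in f(M)$. Thus $q(f)\in W_+$.
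\end{proof}

For the other direction we approximate a spacetime by relatively compact marked regions. To make this coherent for $\infty$-categorical targets, we form the colimit in the ordinary symmetric monoidal category $\widehat\cM$ of formal filtered colimits from Appendix \ref{app:ind}. Every $\cM$-algebra extends to a symmetric monoidal functor $\widehat\cM\to\CC$ which preserves filtered colimits.

\begin{constr}\label{constr:r}
We define a multifunctor
\begin{equation}
r\,:\,\cP\longrightarrow\widehat\cM~,\quad M\longmapsto\colim_{(U,S)\in\QQ_M}(U,S)\quad.
\end{equation}
Let $\und f:\und M\to N$ be an operation and let $(U_i,S_i)\in\QQ_{M_i}$. By \eqref{eqn:absorb}, applied to $\bigcup_if_i(\cl_{M_i}U_i)$, there is $(V,T)\in\QQ_N$ such that the restriction $\und f\vert:(\und U,\und S)\to(V,T)$ is an operation in $\cM$. The poset $\QQ_N$ is directed and operations in $\cM$ are determined by their underlying maps. Hence the class of $\und f\vert$ in the colimit over $\QQ_N$ does not depend on $(V,T)$, and these classes are compatible as $(\und U,\und S)$ varies. By \eqref{eqn:indhom} they define $r(\und f)$. For the same reasons, $r$ preserves compositions, identities and permutations. We set
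\begin{equation}
\bbA\coloneqq r^\ast\,:\,\Alg_\cM(\CC)\longrightarrow\AQFT_m(\CC)~,\quad\bbA_\FFF(M)=\colim_{(U,S)\in\QQ_M}\FFF(U,S)\quad.
\end{equation}
\end{constr}

For additive FQFTs with values in $\Alg_{\mathsf{uAs}}(\TT)$, this is the functor of \cite[Construction 5.4]{BMS}, in the form given in the proof of \cite[Lemma 5.6]{BMS}. Item (b) below is the key to determining its image.

\begin{lem}\label{lem:r}
\begin{itemize}
\item[(a)] Let $(M_j)_{j\in J}$ be an increasing family of regions which covers $M$, indexed by a directed poset. Then $\colim_j r(M_j)\to r(M)$ is an isomorphism.
\item[(b)] For $f\in W_+$, the morphism $r(f)$ is a sequential colimit of collar morphisms. Hence $\bbA_\FFF$ satisfies the future time-slice axiom for every $\FFF\in\FQFT_m(\CC)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) Each compact subset of $M$ lies in some $M_j$. So $\QQ_M$ is the directed union of its full subposets $\QQ_{M_j}$, and a cocone on $\QQ_M$ is the same as a compatible family of cocones on the $\QQ_{M_j}$.
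\sk

(b) We may assume that $f$ is an inclusion $M\subseteq N$. Choose exhaustions $(K_k)$ of $M$ and $(L_k)$ of $N$ by compact sets, each contained in the interior of the next. By Proposition \ref{prop:matching} we can choose recursively $(U_k,S_k)\in\QQ_M$ and $(V_k,S_k)\in\QQ_N$, with the same surface $S_k$ and with $U_k\subseteq V_k$, such that
\begin{equation}
K_k\cup\cl_M(U_{k-1})\subseteq I^-_{U_k}(S_k)\quad,\qquad L_k\cup\cl_N(V_{k-1})\subseteq I^-_{V_k}(S_k)\quad.
\end{equation}
These sequences are increasing and cofinal in $\QQ_M$ and $\QQ_N$. Therefore $r(f)$ is the colimit of the collar morphisms $(U_k,S_k)\to(V_k,S_k)$.
\end{proof}

\begin{propo}\label{prop:marked}
The AQFT $\bbA_\FFF$ is additive for every $\cM$-algebra $\FFF$. The functor $\bbF:\AQFT_m^\add(\CC)\to\Alg_\cM(\CC)$ is fully faithful, it has $\bbA$ as a right adjoint, and its essential image consists of the additive $\cM$-algebras.
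\end{propo}
\begin{proof}
We verify the hypotheses of Lemma \ref{lem:ind}. The inclusions $I^-_U(S)\subseteq M$ and $U\subseteq M$ define morphisms
\begin{subequations}
\begin{align}
\epsilon_M\,&:\,q\,r(M)=\colim_{(U,S)\in\QQ_M}I^-_U(S)\longrightarrow M\quad,\\
\eta_{(M,\Sigma)}\,&:\,r\,q(M,\Sigma)=\colim_{(U,S)\in\QQ_{I^-_M(\Sigma)}}(U,S)\longrightarrow(M,\Sigma)
\end{align}
\end{subequations}
in $\widehat\cP$ and $\widehat\cM$. They are multinatural because $q$ and $r$ act on operations by restriction.
\sk

For $x=(M,\Sigma)$, both $q(\eta_x)$ and $\epsilon_{q(x)}$ are given by the inclusions $I^-_U(S)\subseteq I^-_M(\Sigma)$, so they agree. The morphisms $r(\epsilon_M)$ and $\eta_{r(M)}$ have the source
\begin{equation}
r\,q\,r(M)\,=\,\colim_{(U,S)\in\QQ_M}~\colim_{(U',S')\in\QQ_{I^-_U(S)}}(U',S')\quad.
\end{equation}
On $(U',S')$ both are represented by the inclusion $(U',S')\to(U,S)$, so they agree too. By \eqref{eqn:absorb}, the regions $I^-_U(S)$ form a directed cover of $M$. Hence $r(\epsilon_M)$ is invertible by Lemma \ref{lem:r}~(a).
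\sk

By definition, an $\cM$-algebra inverts all $\eta_x$ if and only if it is additive. The monotone map $\QQ_M\to\RC_M$, $(U,S)\mapsto I^-_U(S)$, of directed posets has cofinal image by \eqref{eqn:absorb}. It identifies $\epsilon_M$ with the canonical morphism $\colim_{U\in\RC_M}U\to M$. So an AQFT inverts all $\epsilon_M$ if and only if it is additive. Lemma \ref{lem:ind} now gives all claims.
\end{proof}

We can now prove the main result.

\begin{theo}\label{theo:equivalence}
Let $m\geq1$ and let $\CC$ be an admissible symmetric monoidal $\infty$-category.
\begin{itemize}
\item[(a)] The functors $\bbF$ and $\bbA$ restrict to quasi-inverse equivalences
\begin{equation}
\AQFT_m^{W_+,\add}(\CC)\,\simeq\,\FQFT_m^{\add}(\CC)\quad.
\end{equation}
Moreover, $\bbA:\FQFT_m(\CC)\to\AQFT_m^{W_+,\add}(\CC)$ is right adjoint to $\bbF$.
\item[(b)] This equivalence restricts further to an equivalence
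\begin{equation}
\AQFT_m^{W,\add}(\CC)\,\simeq\,\FQFT_m^{W,\add}(\CC)\quad.
\end{equation}
\end{itemize}
\end{theo}
\begin{proof}
(a) By Theorem \ref{theo:localization}, $\FQFT_m(\CC)$ is a full subcategory of $\Alg_\cM(\CC)$. By Lemmas \ref{lem:q} and \ref{lem:r}~(b), the adjunction of Proposition \ref{prop:marked} restricts to an adjunction between $\AQFT_m^{W_+,\add}(\CC)$ and $\FQFT_m(\CC)$. Its unit is an equivalence, and its counit is an equivalence exactly on the additive FQFTs.
\sk

(b) Let $\AAA\in\AQFT_m^{W_+,\add}(\CC)$. If $\AAA$ satisfies the time-slice axiom, then so does $\bbF_\AAA$ by Lemma \ref{lem:q}. Conversely, suppose that $\bbF_\AAA$ satisfies it. Then the diagram $\Sigma\mapsto\AAA(I^-_M(\Sigma))$ on the directed poset $\Sig_M$ consists of equivalences. Since $\AAA\simeq r^\ast\bbF_\AAA$, Lemma \ref{lem:r}~(a) shows that its colimit is $\AAA(M)$. Hence $\AAA$ inverts all inclusions $I^-_M(\Sigma)\subseteq M$.

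Now let $f:M\to N$ be Cauchy, choose $\Sigma\in\Sig_M$, and regard $f$ as a collar morphism $(M,\Sigma)\to(N,f(\Sigma))$. The restriction of $f$ to $I^-_M(\Sigma)$ is the composite of $q(f)\in W_+$ and the inclusion $I^-_N(f(\Sigma))\subseteq N$. By the two-out-of-three property, $\AAA$ inverts $f$.
\end{proof}

\begin{rem}
Let $\CC=\Alg_{\mathsf{uAs}}(\TT)$ and let $\AAA$ satisfy the time-slice axiom. As an $\cM$-algebra, the FQFT of \cite[Construction 5.1]{BMS} is $(M,\Sigma)\mapsto\AAA(M)$. The inclusions $I^-_M(\Sigma)\subseteq M$ give a natural isomorphism from $\bbF_\AAA$ to this algebra. In this case, item (b) is therefore the equivalence \eqref{eqn:BMS}.
\end{rem}

\section{\label{sec:optimal}On the optimality of the hypotheses}
In this section $m\geq1$ is arbitrary and $\CC=\Alg_{\mathsf{uAs}}(\Vect_\bbK)$ for a field $\bbK$. We omit $\CC$ from the notation. Our first example consists of a two-level system on each parametrized causal geodesic, which comes into existence at parameter zero.

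\begin{constr}\label{constr:example}
Let $X(M)$ be the set of inextensible future-directed causal geodesics $\gamma:(a,b)\to M$ with $0<b\leq\infty$. Different affine parametrizations count as different elements. For $f:M\to N$, let $X(f)(\gamma)$ be the maximal extension of $f\gamma$. By causal convexity, a causal geodesic of $N$ meets $f(M)$ in an interval of parameters. Hence $X(f)$ is injective, with image
\begin{equation}\label{eqn:image}
\big\{\delta\in X(N)\,:\,\delta(s)\in f(M)\text{ for some }s>0\big\}\quad.
\end{equation}
It follows that causally disjoint morphisms have disjoint images under $X$, and that $X(M)$ is the directed union of the $X(U)$ for $U\in\RC_M$. Set
\begin{equation}
\AAA_{\mathrm{geo}}(M)\,\coloneqq\,\bigotimes_{\gamma\in X(M)}\mathrm{Mat}_2(\bbK)\quad,
\end{equation}
the colimit of the tensor products over all finite subsets. An operation $\und f$ acts through the injection $\bigsqcup_iX(M_i)\to X(N)$. This defines an additive AQFT, all of whose structure maps are injective.
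\end{constr}

\begin{propo}\label{prop:example}
The AQFT $\AAA_{\mathrm{geo}}$ inverts a morphism $f$ if and only if $f\in W_+$. Consequently, $\bbF_{\AAA_{\mathrm{geo}}}$ is an additive FQFT which violates the time-slice axiom, and $W_+$ is exactly the class of morphisms inverted by $\bbA_\FFF$ for all additive FQFTs $\FFF$.
\end{propo}
\begin{proof}
The map $\AAA_{\mathrm{geo}}(f)$ is invertible if and only if $X(f)$ is surjective. Affine parameters can be translated, so by \eqref{eqn:image} this means that every inextensible future-directed causal geodesic of $N$ meets $f(M)$ at arbitrarily late parameters. By Lemma \ref{lem:geodesics} this is equivalent to $f\in W_+$. The other claims follow from Theorem \ref{theo:equivalence} and $W_+\neq W$.
\end{proof}

The next two results use theories which only record a geometric property, similar to the diagonal theories of Fewster and Verch \cite{FV}. Let $\mathcal Z$ be a class of spacetimes such that $N\in\mathcal Z$ whenever there is a morphism $M\to N$ with $M\in\mathcal Z$. Let $\AAA_{\mathcal Z}(M)$ be the zero algebra for $M\in\mathcal Z$ and $\bbK$ otherwise. This assignment has a unique structure of an AQFT.

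\begin{theo}\label{theo:nogo}
Neither of the categories $\AQFT_m$ and $\AQFT_m^\add$ is equivalent to either of the categories $\FQFT_m$ and $\FQFT_m^\add$.
\end{theo}
\begin{proof}
In all four categories, the constant zero algebra is a terminal object. We show that it is the colimit of a sequence of non-terminal objects in the first two, but not in the last two.
\sk

Let $\mathcal Z_k$ be the class of spacetimes containing a compact timelike curve segment of proper time greater than $1/k$. The AQFT $\AAA_{\mathcal Z_k}$ is additive, because such a segment lies in a relatively compact region. It is not terminal, because the Minkowski slab $(0,1/k)\times\bbR^{m-1}$ is not in $\mathcal Z_k$. The inclusions $\mathcal Z_k\subseteq\mathcal Z_{k+1}$ give a sequence $\AAA_{\mathcal Z_1}\to\AAA_{\mathcal Z_2}\to\cdots$. Every spacetime lies in some $\mathcal Z_k$, and an algebra receiving a morphism from the zero algebra is zero. So the vertex of every cocone on this sequence is terminal, and the terminal object is its colimit in both $\AQFT_m$ and $\AQFT_m^\add$.
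\sk

Now let $\FFF_1\to\FFF_2\to\cdots$ be a sequence in $\FQFT_m$ or $\FQFT_m^\add$ with terminal colimit. In both categories this colimit is computed objectwise, because filtered colimits commute with tensor products and with the colimit in \eqref{eqn:FQFTadd}. Let $d_+$ and $d_-$ be the two marked spacetimes of Lemma \ref{lem:diamond}. If $1=0$ holds in a sequential colimit of algebras, then it holds at a finite stage. Hence $\FFF_k(d_+)=\FFF_k(d_-)=0$ for some $k$. By Lemma \ref{lem:diamond}, every marked spacetime receives a bordism from $d_+$ or $d_-$. So $\FFF_k$ is terminal.
\end{proof}

\begin{propo}\label{prop:nonadditive}
The functor $\bbF:\AQFT_m^{W_+}\to\FQFT_m$ does not reflect isomorphisms. In particular, it is not an equivalence.
\end{propo}
\begin{proof}
Let $\mathcal Z$ be the class of spacetimes containing a future-directed timelike geodesic defined on $[0,\infty)$. By Lemma \ref{lem:geodesics}, $\AAA_{\mathcal Z}$ inverts $W_+$. No spacetime $I^-_M(\Sigma)$ lies in $\mathcal Z$, since such a geodesic would be future-inextensible in $M$, contrary to (L2). Hence $\bbF$ sends the morphism $\AAA_\varnothing\to\AAA_{\mathcal Z}$ to an isomorphism. This morphism is not invertible on Minkowski spacetime.
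\end{proof}

\section{\label{sec:continuous}On non-additive functorial QFTs}
Let $\CC$ again be any admissible target. Despite Proposition \ref{prop:nonadditive}, our method extends beyond additive theories if one admits fewer embeddings on the algebraic side. The idea of trading additivity for a smaller class of morphisms is taken from \cite{BCGS}, where only Cauchy and relatively compact morphisms are kept. We use a larger class. Call $f:M\to N$ \textit{bounded} if for each $\Sigma\in\Sig_M$ there is $\Sigma'\in\Sig_N$ with $f(\Sigma)\subset J^-_N(\Sigma')$. Bounded morphisms are closed under composition and include $W$. Let $\cP^\bd\subseteq\cP$ be the suboperad of tuples of bounded morphisms.

\begin{defi}
An FQFT $\FFF$, respectively a $\cP^\bd$-algebra $\AAA$, is called \textit{continuous} if all maps
\begin{equation}
\colim_{S\in\Sig_{I^-_M(\Sigma)}}\FFF(M,S)\longrightarrow\FFF(M,\Sigma)\quad,\qquad\text{respectively}\qquad\colim_{\Sigma\in\Sig_M}\AAA\big(I^-_M(\Sigma)\big)\longrightarrow\AAA(M)\quad,
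\end{equation}
are equivalences.
\end{defi}

Each of the two hypotheses in \eqref{eqn:BMS} implies on its own that an FQFT is continuous. This is clear for the time-slice axiom. For additivity it follows from $\FFF\simeq\bbF_{\bbA_\FFF}$ and Lemma \ref{lem:r}~(a), applied to the cover of $I^-_M(\Sigma)$ by the regions $I^-_M(S)$.

\begin{theo}\label{theo:continuous}
Formula \eqref{eqn:idea} defines an equivalence from the $\infty$-category of continuous $\cP^\bd$-algebras which invert $W_+$ to the $\infty$-category of all continuous FQFTs.
\end{theo}
\begin{proof}
We first check that $q$ takes values in $\cP^\bd$. Let $f:(M,\Sigma)\to(N,\Sigma')$ be marked. If (C) holds, then $q(f)$ is Cauchy by Lemma \ref{lem:q}. If (S) holds, set $A\coloneqq\cl_N(f(\Sigma))$. By Lemma \ref{lem:closed}, $N\setminus J^-_N(A)$ is a collar of $\Sigma'$. By (L4) and (L1), it contains a Cauchy surface $T$ of $N$ which lies in $I^-_N(\Sigma')$. Then $J^-_N(A)$ is disjoint from $J^+_N(T)$, so the whole image of $q(f)$ lies in $I^-_N(T)$. Thus $q(f)$ is bounded.
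\sk

Next, set $r^\bd(M)\coloneqq\colim_{\Sigma\in\Sig_M}(M,\Sigma)\in\widehat\cM$. Given $\und f:\und M\to N$ in $\cP^\bd$ and $\Sigma_i\in\Sig_{M_i}$, boundedness and (L4) provide $\Sigma'\in\Sig_N$ for which all $f_i$ satisfy (S). As in Construction \ref{constr:r}, this makes $r^\bd:\cP^\bd\to\widehat\cM$ a multifunctor. Inclusions define multinatural morphisms
\begin{equation}
\epsilon_M:\colim_{\Sigma\in\Sig_M}I^-_M(\Sigma)\longrightarrow M\quad,\qquad\eta_{(M,\Sigma)}:\colim_{S\in\Sig_{I^-_M(\Sigma)}}\big(I^-_M(\Sigma),S\big)\longrightarrow(M,\Sigma)\quad.
\end{equation}
They satisfy \eqref{eqn:context}, because both sides of each identity are represented by the same inclusions. A $\cP^\bd$-algebra inverts $\epsilon$ if and only if it is continuous. An FQFT inverts $\eta$ if and only if it is continuous, since $(I^-_M(\Sigma),S)\to(M,S)$ is a collar morphism.
\sk

By Lemmas \ref{lem:ind} and \ref{lem:q}, it remains to show that $(r^\bd)^\ast\FFF$ inverts each $f:M\to N$ in $W_+$, for every FQFT $\FFF$. Given $\Sigma\in\Sig_M$ and $\Sigma'\in\Sig_N$, there is by (L4) a Cauchy surface of $N$ in $I^+_N(\Sigma')\cap I^+_N(f(\Sigma))\subseteq f(M)$. Hence the map $\Sig_M\to\Sig_N$, $\Sigma\mapsto f(\Sigma)$, is cofinal. So $r^\bd(f)$ is the directed colimit of the collar morphisms $(M,\Sigma)\to(N,f(\Sigma))$, which $\FFF$ inverts.
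\end{proof}

For FQFTs which are not continuous, the description we obtain is the one in terms of marked spacetimes from Theorem \ref{theo:localization}.

\appendix

\section{\label{app:ind}Ind-completions of operads}
Let $\cO$ be a small ordinary operad. Its symmetric monoidal envelope has as objects the finite tuples of objects of $\cO$, with concatenation as tensor product. A morphism is a map of index sets together with one operation for each index of the target. We denote by $\widehat\cO$ the category of ind-objects in the envelope. It is an ordinary admissible symmetric monoidal category. For filtered diagrams $(x_{i,a_i})_{a_i}$ and $(y_b)_b$ of objects of $\cO$, one has
\begin{equation}\label{eqn:indhom}
\widehat\cO\Big(\bigotimes_{i=1}^n\colim_{a_i}x_{i,a_i}\,,\,\colim_by_b\Big)\,=\,\lim_{a_1,\dots,a_n}\,\colim_b\,\cO\big(x_{1,a_1},\dots,x_{n,a_n};y_b\big)\quad.
\end{equation}
We use the following universal property, see \cite[Propositions 2.2.4.9 and 4.8.1.10, Corollary 4.8.1.14]{HA}. For admissible $\CC$, restriction along $\cO\to\widehat\cO$ is an equivalence from the $\infty$-category of symmetric monoidal functors $\widehat\cO\to\CC$ preserving filtered colimits to $\Alg_\cO(\CC)$. We use the same symbol for an algebra, or a morphism of algebras, and its extension.

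\begin{lem}\label{lem:ind}
Let $q:\cM\to\cO$ and $r:\cO\to\widehat\cM$ be multifunctors. Let $\epsilon_M:q\,r(M)\to M$ and $\eta_x:r\,q(x)\to x$ be multinatural transformations such that
\begin{equation}\label{eqn:context}
q(\eta_x)=\epsilon_{q(x)}\quad,\qquad r(\epsilon_M)=\eta_{r(M)}\quad,
\end{equation}
for all $x\in\cM$ and $M\in\cO$. Denote by $\Alg_\cO^\epsilon(\CC)$ and $\Alg_\cM^\eta(\CC)$ the full subcategories of algebras which invert all $\epsilon_M$, respectively all $\eta_x$.
\begin{itemize}
\item[(a)] The functors $q^\ast$ and $r^\ast$ restrict to quasi-inverse equivalences $\Alg_\cO^\epsilon(\CC)\simeq\Alg_\cM^\eta(\CC)$.
\item[(b)] If all $r(\epsilon_M)$ are invertible, then $r^\ast$ maps $\Alg_\cM(\CC)$ to $\Alg_\cO^\epsilon(\CC)$ and is right adjoint to $q^\ast:\Alg_\cO^\epsilon(\CC)\to\Alg_\cM(\CC)$.
\end{itemize}
\end{lem}
\begin{proof}
By the universal property, $q$ and $r$ extend to symmetric monoidal functors between $\widehat\cM$ and $\widehat\cO$ which preserve filtered colimits. Likewise, $\epsilon$ and $\eta$ extend to monoidal transformations. Precomposition gives the functors $q^\ast$ and $r^\ast$, together with natural transformations $r^\ast q^\ast\Rightarrow\id$ and $q^\ast r^\ast\Rightarrow\id$.
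\sk

(a) If $\AAA$ inverts all $\epsilon_M$, then $\AAA\,q$ inverts all $\eta_x$ by the first identity in \eqref{eqn:context}. If $\FFF$ inverts all $\eta_x$, then it inverts $\eta_X$ for each $X\in\widehat\cM$, because $X$ is a filtered colimit of tensor products of objects of $\cM$. Then $\FFF\,r$ inverts all $\epsilon_M$ by the second identity. So the two functors restrict as claimed, and on these subcategories the two transformations are equivalences by definition.
\sk

(b) The first claim is immediate. Let $L\coloneqq q^\ast r^\ast$. The two maps $LL\FFF\to L\FFF$ induced by $L\Rightarrow\id$ have the components $\FFF(r\,q(\eta_x))$ and $\FFF(\eta_{r\,q(x)})$. By \eqref{eqn:context}, both are the equivalence $\FFF(r(\epsilon_{q(x)}))$. By the dual of \cite[Proposition 5.2.7.4]{HTT}, an endofunctor with such a transformation is right adjoint to the inclusion of its essential image. By (a), this image is $\Alg^\eta_\cM(\CC)$, and composing with the equivalence in (a) gives the claim.
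\end{proof}

\section{\label{app:Lorentz}Lorentzian geometric details}
This appendix proves the geometric statements used above. The first is a standard fact, included for completeness.

\begin{lem}\label{lem:closed}
Let $\Sigma\subset N$ be a Cauchy surface and let $A\subseteq J^\mp_N(\Sigma)$ be closed in $N$. Then $J^\mp_N(A)$ is closed and its complement is causally convex.
\end{lem}
\begin{proof}
We treat the upper sign. Let $p_k\to p$ with $p_k\leq a_k\in A$. The set $K\coloneqq\{p,p_1,p_2,\dots\}$ is compact, so the $a_k$ lie in the compact set $J^+_N(K)\cap J^-_N(\Sigma)$. A subsequence converges to some $a\in A$, and $p\leq a$ by (L2). The complement of $J^-_N(A)$ contains its own causal future, so it is causally convex.
\end{proof}

\begin{propo}\label{prop:composition}
The composite of marked morphisms $f:(L,\Sigma_0)\to(M,\Sigma_1)$ and $g:(M,\Sigma_1)\to(N,\Sigma_2)$ is marked.
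\end{propo}
\begin{proof}
In all cases $gf(\Sigma_0)\subset J^-_N(g(\Sigma_1))\subseteq J^-_N(\Sigma_2)$. This proves the claim if $f$ and $g$ both satisfy (C).

If $g$ satisfies (S), set $A\coloneqq\cl_N(g(\Sigma_1))$. Then $J^-_N(A)$ is closed by Lemma \ref{lem:closed}, contains $gf(\Sigma_0)$ and lies in $I^-_N(\Sigma_2)$. So $gf$ satisfies (S).

Suppose finally that $g$ satisfies (C) and $f$ satisfies (S). Then $g(\Sigma_1)$ is a Cauchy surface, so $\cl_N(gf(\Sigma_0))\subseteq J^-_N(g(\Sigma_1))$. Since $g$ is an open embedding, a point of this closure on $g(\Sigma_1)$ would come from a point of $\cl_M(f(\Sigma_0))\cap\Sigma_1=\varnothing$. So the closure lies in $I^-_N(g(\Sigma_1))\subseteq I^-_N(\Sigma_2)$.
\end{proof}

\begin{lem}\label{lem:rigid}
Two $\Loc_m$-morphisms $M\to N$ which agree near a Cauchy surface of $M$ are equal. Two representatives $h:Z\to N$ and $h':Z'\to N$ of a germ $(M,\Sigma)\to(N,\Sigma')$ glue to a representative on $Z\cup Z'$.
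\end{lem}
\begin{proof}
A local isometry of a connected manifold is determined by its value and differential at one point \cite[Chapter 3, Proposition 62]{ONeill}. A Cauchy surface meets every component, which gives the first claim.

The union of two collars is a collar. Indeed, let $p\leq p'\leq p''$ with $p,p''\in Z\cup Z'$. If $p'\in J^-_M(\Sigma)$, then $p'$ lies in each collar containing $p$. Otherwise $p'\in J^+_M(\Sigma)$ lies in each collar containing $p''$. By the first claim, $h$ and $h'$ agree on $Z\cap Z'$ and their inverses agree on $h(Z)\cap h'(Z')$. So they glue to an isometry from the collar $Z\cup Z'$ onto the collar $h(Z)\cup h'(Z')$.
\end{proof}

\begin{propo}\label{prop:matching}
Let $M\subseteq N$ be a future Cauchy region and let $K\subseteq M$ and $L\subseteq N$ be compact. Then there exist $(U,S)\in\QQ_M$ and $(V,S)\in\QQ_N$, with the same surface $S$, such that $U\subseteq V$, $K\subseteq I^-_U(S)$ and $L\subseteq I^-_V(S)$.
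\end{propo}
\begin{proof}
We may assume $\varnothing\neq K\subseteq L$. Since $M$ contains the causal future of a Cauchy surface, we have $I^-_N(M)=N$. So $L\subseteq I^-_N(F)$ for a finite set $F\subset M$. By (L3), $M$ has an acausal Cauchy surface $\Sigma$ with $F\subset I^-_M(\Sigma)$. By (L1), $\Sigma$ is an acausal Cauchy surface of $N$, and $L\subseteq I^-_N(\Sigma)$. Choose a relatively compact open subset $S$ of $\Sigma$ which contains the compact set $J^+_N(L)\cap\Sigma$. Set
\begin{equation}
A\coloneqq\Sigma\setminus S\quad,\qquad D\coloneqq N\setminus\big(J^+_N(A)\cup J^-_N(A)\big)\quad.
\end{equation}
By Lemma \ref{lem:closed}, $D$ is open and causally convex. It contains $S$ by acausality. It contains $L$ because $L\subseteq I^-_N(\Sigma)$ and $J^+_N(L)\cap A=\varnothing$.
\sk

We claim that $S$ is a Cauchy surface of $D$. Since $S$ is achronal, it suffices to exclude an inextensible timelike curve $\gamma$ of $D$ which misses $S$. Such a curve lies in $I^-_N(\Sigma)$ or in $I^+_N(\Sigma)$, and by symmetry we consider the first case. By (L2) it has a future endpoint $p\in J^-_N(\Sigma)$. We have $p\notin J^-_N(A)$, as otherwise $\gamma$ would lie in $J^-_N(A)$. Acausality gives $J^+_N(A)\cap J^-_N(\Sigma)=A$, so $p\notin J^+_N(A)$ as well. Hence $p\in D$, which contradicts inextensibility.
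\sk

Choose $O\in\RC_M$ containing $K\cup\cl_M(S)$ and $O'\in\RC_N$ containing $L\cup\cl_M(O)$. Then $U\coloneqq O\cap D$ and $V\coloneqq O'\cap D$ are collars of $S$ in $D$, so $S$ is a Cauchy surface of both. By (L2), $I^-_U(S)=U\cap I^-_N(\Sigma)\supseteq K$ and $I^-_V(S)=V\cap I^-_N(\Sigma)\supseteq L$.
\end{proof}

\begin{lem}\label{lem:geodesics}
A region $U\subseteq N$ is future Cauchy if and only if every inextensible future-directed causal geodesic of $N$ meets $U$ at arbitrarily late parameters. In this case, each such geodesic eventually stays in $U$.
\end{lem}
\begin{proof}
If $U$ is future Cauchy, then such a geodesic meets a Cauchy surface contained in $U$ and remains in $J^+_N(U)=U$ afterwards.

Conversely, assume the condition on geodesics. It implies $I^-_N(U)=N$, and then $J^+_N(U)=U$ by causal convexity. Let $S$ be an acausal Cauchy surface of $U$. It is an acausal topological hypersurface in $N$. Every inextensible causal geodesic of $N$ meets $S$, because its part in $U$ is an inextensible causal curve of $U$. The set $S$ is closed in $N$. Indeed, $\cl_N(S)$ is achronal, so an inextensible timelike geodesic through $p\in\cl_N(S)$ can meet $S$ only in $p$.

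For $m=1$, all timelike curves are reparametrized geodesics, so $S$ is a Cauchy surface of $N$. For $m\geq2$, we apply to each component of $N$ the following criterion of Geroch \cite{Geroch}, see also \cite[Chapter 14, Corollary 54]{ONeill}: a closed acausal topological hypersurface which is met by every inextensible null geodesic is a Cauchy surface.
\end{proof}

The last lemma is a local instance of the deformation arguments which go back to \cite{FNW}.

\begin{lem}\label{lem:diamond}
Let $d_+$ and $d_-$ be the Minkowski diamond $\{|t|+|x|<1\}\subset\bbR\times\bbR^{m-1}$, marked by $\{t=0\}$, with its two orientations. Every marked spacetime $(M,\Sigma)$ receives a unary bordism from $d_+$ or from $d_-$.
\end{lem}
\begin{proof}
Denote the metric of $M$ by $g$. Choose $p\in I^-_M(\Sigma)$ and coordinates $(t,x)$ centered at $p$ such that $g_p=-dt^2+\frac14|dx|^2$ and $\partial_t$ is future-directed. Let $g_0\coloneqq-dt^2+|dx|^2$. On a small coordinate neighborhood $O\subseteq I^-_M(\Sigma)$, all $g_0$-causal vectors are $g$-timelike and $g$ is positive definite on $\ker dt$. Let $\chi:M\to[0,1]$ be smooth, equal to $1$ near $p$, with compact support $K\subset O$. Set $g'\coloneqq(1-\chi)\,g+\chi\,g_0$.

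This metric is Lorentzian, because on $O$ it is negative on $\partial_t$ and positive definite on $\ker dt$. Its timelike and causal cones are contained in those of $g$. Hence $\Sigma$ is a Cauchy surface of $(M,g')$, with the same chronological past. By strong causality, $p$ has a $g'$-causally convex open neighborhood $O'$ on which $\chi=1$. Choose $\delta>0$ such that $D_\delta\coloneqq\{|t|+|x|<\delta\}$ has compact closure in $O'$. A $g'$-causal curve between points of $D_\delta$ stays in $O'$, so it is $g_0$-causal and stays in $D_\delta$. Thus $D_\delta$ is $g'$-causally convex.

Let $N$ be obtained from $(M,g')$ by multiplying the metric with a positive function which equals $\delta^{-2}$ on $D_\delta$ and $1$ outside $K$. Scaling by $\delta$ gives a $\Loc_m$-morphism $\iota_0$ from $d_+$ or $d_-$ onto $D_\delta\subset N$, which satisfies (S) with respect to $\Sigma$. By Lemma \ref{lem:closed}, $V\coloneqq M\setminus J^-_M(K)$ is a collar of $\Sigma$ in $M$. It contains its own causal future also in $N$, and the two metrics agree on it. So the inclusion $\iota_1:V\to N$ is a Cauchy morphism, and $[N,\iota_0,\iota_1]$ is the required bordism.
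\end{proof}

\end{document}
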